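\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathsf E}
\newcommand{\U}{\mathbb U}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cE}{\mathcal E}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}
\DeclareMathOperator{\dv}{div}

\title{Regularity of weak solutions to the fluid-plate interaction problem in 3D}
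\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the three-dimensional incompressible Navier-Stokes equations in a periodic layer whose upper wall is an undamped plate, linear or of Kirchhoff, von K\'arm\'an or Berger type. We prove that, as long as the plate does not touch the bottom, every Leray-Hopf weak solution is $C^\infty$ up to the moving boundary outside a closed set of times of zero $\frac12$-dimensional Hausdorff measure. Outside this set the plate is real analytic. We also prove that the critical Ladyzhenskaya-Prodi-Serrin condition on the velocity excludes singular times, with no assumption on the plate. The proofs rest on an inequality that bounds the plate energy at frequency $N$ by the energy that the fluid dissipates in time $1/N$, and on a local theory for data so rough that a weak solution provides them at almost every time.
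\end{abstract}

{\footnotesize\noindent\textbf{Keywords and phrases:} fluid-structure interaction, nonlinear plate, weak solution, structure theorem, Serrin condition

\noindent\textbf{AMS Mathematical Subject classification (2020):} 35Q30, 35B65, 35R35, 74F10}

\section{Introduction}

The existence of weak solutions for a viscous fluid bounded by a thin elastic structure is well understood. Chambolle et al.\ \cite{CDEG} treated a viscoelastic plate and Grandmont \cite{Gr} an elastic one. Shells were studied by Muha and \v Cani\'c \cite{MC}, Lengeler and R\r u\v zi\v cka \cite{LR}, and Muha and Schwarzacher \cite{MS}. Trifunovi\'c and Wang \cite{TW} constructed weak solutions in 3D, up to the first contact, for a class of nonlinear plates containing the Kirchhoff, von K\'arm\'an and Berger models.

Much less is known about the regularity of these solutions. In a rigid domain, the theorems of Leray \cite{Le} and Scheffer \cite{Sc} say that a weak solution is classical outside a set of times of zero $\frac12$-dimensional measure, and the Ladyzhenskaya-Prodi-Serrin condition makes this set empty (see \cite{So}). For an undamped structure in 3D, the displacement of a weak solution is known to lie in $L^2_tH^{2+s}$ for $s<1/2$ \cite{MS}, and Schwarzacher and Sroczinski \cite{SS} proved a weak-strong uniqueness theorem. Local strong solutions were obtained only recently, by Breit, Mensah, Schwarzacher and Su \cite{BMSS2}, with displacement in $H^4$. The same authors \cite{BMSS1} proved a Serrin criterion for \emph{viscoelastic} shells, assuming in addition a $C^1$ bound on the displacement. Breit \cite{Br} proved partial regularity in prescribed moving domains, and observed that weak solutions of the coupled problem fall short of his hypotheses even with damping. For a rigid body, a structure theorem is given in \cite{MP}. In 2D, where the energy controls the slope of the boundary, strong solutions are global \cite{GH,Liu}.

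In this paper we prove both the Leray-Scheffer theorem and the Serrin criterion for the undamped 3D problem, in the periodic setting. To our knowledge, it was not known before that a weak solution of this problem has even one interval of regularity. There are two obstacles. The plate has no smoothing of its own, and its energy space $H^2$ does not embed into the Lipschitz functions. We first show that the viscous dissipation controls each frequency of the plate pointwise in time, even though the domain is not Lipschitz. This gives almost $H^{5/2}$ regularity of the plate at almost every time. We then solve the problem from such data, with a life span that has the Navier-Stokes scaling. The solution becomes smooth at once and is unique among weak solutions. For the Serrin criterion, we arrange the estimates so that the possibly unbounded slope of the plate multiplies only subcritical terms. That the fluid acts on the structure as a damping of order one was found for the linearized 2D problem by Badra and Takahashi \cite{BT}.

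\section{Preliminaries and main result}

We describe the model, define weak solutions, transform the problem to a fixed domain and state the results.

\subsection{Model description}

Let $\Gamma=(\R/2\pi\mathbb Z)^2$. The plate is the graph of a height $h(t,x)>0$, and the fluid occupies $\Omega(t)=\{(x,z):x\in\Gamma,\ 0<z<h(t,x)\}$. With $\mathbb T=-pI+\nabla u+(\nabla u)^T$, the equations are
\begin{gather}
\partial_tu+u\cdot\nabla u=\dv\mathbb T,\qquad \dv u=0\quad\text{in }\Omega(t),\label{ns}\\
u(t,x,0)=0,\qquad u(t,x,h)=h_te_3,\label{bc}\\
h_{tt}+\Delta^2h+\F(h)=-e_3\cdot\mathbb T(t,x,h)(-\nabla h,1).\label{plate}
\end{gather}
The mean of $h$ is conserved. We assume the following about the elastic force (see Appendix A for examples).
\begin{enumerate}
\item[(A)] For some $\alpha<1/2$, $\F:H^2(\Gamma)\to H^{-\alpha}(\Gamma)$ is a finite sum of terms $\F_j(h,\dots,h)$ with $\F_j$ bounded and $j$-linear. It commutes with translations and has a potential, $\F=\Pi'$.
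\end{enumerate}

The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$ in space, and $L^pX$ means $L^p$ in time with values in $X$. For $N=1,2,4,\dots$, let $P_N$ be the projection onto the frequencies $N\le|j|<2N$ on $\Gamma$, and put
\[
e_N(t)=\|P_Nh_t(t)\|^2+\|P_N\Delta h(t)\|^2 .
\]

\subsection{The energy and the weak formulation}

Incompressibility and \eqref{bc} give $\partial_zu\cdot(-\nabla h,1)=0$ on the plate. So the transposed gradient drops out of \eqref{plate}, and the energy and the dissipation are
\[
E=\tfrac12\big(\|u\|^2+\|h_t\|^2+\|\Delta h\|^2\big)+\Pi(h),\qquad d(t)=\|\nabla u(t)\|^2,\qquad D(I)=\int_Id .
\]
A \emph{test pair} $(\Phi,\phi)$ consists of a smooth solenoidal field $\Phi(t,x,z)$ and a smooth function $\phi(t,x)$, such that $\Phi=0$ near the bottom and $\Phi=\phi e_3$ near the graph of $h$.

\begin{mydef}
A pair $(u,h)$ is a \textbf{Leray-Hopf solution} on $(0,T_*)$ if $\dv u=0$, \eqref{bc} holds on almost every vertical line, and there is a set $\mathcal T\subset(0,T_*)$ of full measure with the following properties.
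\begin{enumerate}
\item[(1)] For every $I=(0,T)$ with $T<T_*$ there is $K$ such that
\begin{equation}\label{K}
h\ge1/K,\quad \|u\|+\|h_t\|+\|h\|_{H^2}\le K\quad\text{on }I\cap\mathcal T,\qquad D(I)\le K .
\end{equation}
\item[(2)] For all $s<t$ in $\mathcal T$ and all test pairs,
\begin{equation}\label{weak}
\begin{split}
\big[(u,\Phi)+(h_t,\phi)\big]_s^t=\int_s^t\Big(&(u,\partial_t\Phi+u\cdot\nabla\Phi)-(\nabla u,\nabla\Phi)\\
&+(h_t,\phi_t)-(\Delta h,\Delta\phi)-\langle\F(h),\phi\rangle\Big).
\end{split}
\end{equation}
\item[(3)] $E(t)+D(s,t)\le E(s)$ for all $s<t$ in $\mathcal T$.
\end{enumerate}
It has the data $(u_0,h_0,h_1)$ if $(u,h,h_t)(\tau_n)\to(u_0,h_0,h_1)$ in $L^2\times H^2\times L^2$ for some $\tau_n\downarrow0$ in $\mathcal T$, velocities being extended by zero.
\end{mydef}

By mollification, test pairs that are only Lipschitz in time are allowed in \eqref{weak}.

\begin{rem}
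Weak solutions exist until contact for all data of finite energy, if $\Pi$ is coercive in the sense of \cite{TW}; see \cite{Gr,MS,TW}, and \cite{BKLM} for the periodic layer. The energy inequality is usually stated from time $0$. Its strong form (3) is the standard hypothesis of Leray's theorem. It is inherited from approximations that converge in the energy norm at almost every time, which for the bending energy is a consequence of the estimate of \cite{MS}. We do not repeat these constructions, and no proof below uses them.
\end{rem}

\subsection{Mapping of the domain and functional setting}

Unless stated otherwise, constants depend only on $K$ and $\F$. Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and let $\chi_\ell=\chi(\ell|\nabla_x|)$. The Cauchy-Schwarz inequality for Fourier series gives, for $0<\ell\le1$,
\begin{equation}\label{zyg}
\ell^{-1}|h-\chi_\ell h|+|\partial_\ell\chi_\ell h|+\ell|\nabla^2\chi_\ell h|+\ell|\nabla\partial_\ell\chi_\ell h|\ls\|h\|_{H^2}.
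\end{equation}
On $Q=\Gamma\times(0,1)$, with coordinates $(x,y)$, define
\[
\zeta=\E h=y\,\chi_{\mu(1-y)}h,\quad \psi=(x,\zeta),\quad J=\partial_y\zeta,\quad B=J^{-1}\nabla\psi,\quad M=JB^TB .
\]
For small $\mu=\mu(K)$, \eqref{zyg} shows that $J$ is bounded above and below, so $\psi$ maps $Q$ onto $\Omega(t)$. The operator $\E$ is bounded from $H^s(\Gamma)$ to $H^{s+1/2}(Q)$ for $s\ge0$.

Write $\gamma\Phi=\Phi_3|_{y=1}$ and
\[
\V=\{\Phi\in H^1(Q)^3:\ \dv\Phi=0,\ \Phi|_{y=0}=0,\ \Phi|_{y=1}=(\gamma\Phi)e_3\}.
\]
For $\Phi\in\V$, the trace $\gamma\Phi$ has mean zero and $\|\gamma\Phi\|_{H^{-1/2}}\ls\|\Phi\|$. A right inverse of $\gamma$ on functions of mean zero is
\[
R\phi=(-\partial_yS,\dv_xS),\qquad S=y^2(3-2y)\,\chi_{1-y}\nabla\Delta^{-1}\phi .
\]
Computing on each Fourier mode, we find that $R$ and its adjoint are bounded as maps
\begin{equation}\label{R}
R:H^{s-1/2}(\Gamma)\to H^s(Q),\qquad R^*:H^s(Q)\to H^{s+1/2}(\Gamma),\qquad 0\le s\le1 .
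\end{equation}

The Piola velocity $U$ is defined by $u\circ\psi=v=BU$. It is solenoidal and $\gamma U=h_t$. Put
\[
\langle U,\Phi\rangle_\zeta=(MU,\Phi)+(\gamma U,\gamma\Phi),\qquad
\fa_\zeta(U,\Phi)=\int_QJ\,\nabla(BU)(\nabla\psi)^{-1}:\nabla(B\Phi)(\nabla\psi)^{-1}.
\]
For smooth functions, \eqref{ns}--\eqref{plate} is equivalent to $U\in\V$, $h_t=\gamma U$ and
\begin{equation}\label{flat}
\int_Q\big(J\partial_tv+(U-\zeta_te_3)\cdot\nabla v\big)\cdot B\Phi+\fa_\zeta(U,\Phi)+(h_{tt}+\Delta^2h+\F(h),\gamma\Phi)=0
\end{equation}
for all $\Phi\in\V$. Since $\partial_t(JB)\Phi=(\Phi\cdot\nabla\zeta_t)e_3$, an integration by parts turns \eqref{flat} into
\begin{equation}\label{flat2}
\partial_t\langle U,\Phi\rangle_\zeta+\fa_\zeta(U,\Phi)+\fn_\zeta(U,U,\Phi)+(\Delta h,\Delta\gamma\Phi)+\langle\F(h),\gamma\Phi\rangle=0,
\end{equation}
where, with $v=BU$,
\[
\fn_\zeta(V,U,\Phi)=\int_Q\Big(\big((V-(\E\gamma V)e_3)\cdot\nabla v\big)\cdot B\Phi+(\E\gamma V)\,\Phi\cdot\nabla v_3\Big)-\int_\Gamma\gamma V\,\gamma U\,\gamma\Phi .
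\]

\subsection{The main result}

A time is \emph{regular} if, on a neighborhood of it, $h$ is $C^\infty$ and $u$ is $C^\infty$ up to the boundary, in space and time. The other times in $(0,T_*)$ form a relatively closed set $\Sigma$.

\begin{thm}[\textbf{Main Theorem}]\label{main}
Assume (A), and let $(u,h)$ be any Leray-Hopf solution on $(0,T_*)$.
\begin{enumerate}
\item[(1)] Every $t\in\Sigma$ satisfies $\limsup_{\rho\to0}\rho^{-1/2}D(t-\rho,t)>0$. In particular, $\mathcal H^{1/2}(\Sigma)=0$.
\item[(2)] At every regular time, $h(t,\cdot)$ is real analytic.
\item[(3)] If $T_*=\infty$, $\inf h>0$ and $\sup_t\|h\|_{H^2}<\infty$, then $\Sigma$ is bounded.
\item[(4)] If $I\subset(0,T_*)$ is an open interval and
\[
u\in L^r(I;L^s(\Omega(t))),\qquad \frac2r+\frac3s=1,\quad 3<s\le\infty,
\]
then $\Sigma\cap I=\emptyset$.
\end{enumerate}
\end{thm}

The local theory used in the proof gives the following.

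\begin{thm}\label{local}
Assume (A). Let $0<h_0\in H^{12/5}(\Gamma)$, and let $u_0\in H^1(\Omega(0))$ be solenoidal, with traces $0$ on the bottom and $h_1e_3$ on the plate. Then for some $T>0$ there is a Leray-Hopf solution on $(0,T)$ with these data and without singular times. Every Leray-Hopf solution with the same data coincides with it as long as both exist.
\end{thm}

\begin{rem}
Periodicity is used in an essential way, and the clamped plate of \cite{TW}, whose fluid domain has edges, is not covered. We do not decide whether singular times or contact occur. For the linear plate, an energy condition that gives $\inf h>0$ can be found in \cite{BKLM}.
\end{rem}

Section 3 contains the frequency estimate for weak solutions. In Section 4 we study a linear problem with rough frozen coefficients, and in Section 5 we prove a quantitative form of Theorem \ref{local}. Theorem \ref{main} is proved in Section 6.

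\section{The dissipation controls the plate}

Here $(u,h)$ is a Leray-Hopf solution. We estimate $e_N$ with a test function that sees only the plate smoothed at scale $1/N$. The slope of that smoothed plate satisfies
\begin{equation}\label{LN}
L_N(t):=1+\|\nabla\chi_{1/N}h(t)\|_{L^\infty}\ls1+\sum_{N'\le N}\|P_{N'}\Delta h(t)\|\ls(1+\log N)^{1/2}.
\end{equation}

\begin{lem}\label{freq}
Let \eqref{K} hold on an interval $I$ of length $1/N$, and let $L=\sup_IL_N$. Then
\[
e_N(t)\ls L^8\big(D(I)+N^{-1}\big)\qquad\text{for all }t\in I\cap\mathcal T .
\]
\end{lem}

\begin{proof}
We may assume that $N$ is large. By \eqref{zyg} we can choose $C_0$ so that $b=\chi_{1/N}h-C_0/N$ satisfies $1/N\le h-b\ls1/N$. Also $|\nabla b|\le L$ and $|\nabla^2b|\ls N$. Put
\[
\beta(x)=u_3(x,b(x)),\qquad \varrho(x)^2=N^{-1}\int_0^h|\partial_zu|^2dz .
\]
The trace theorem under the Lipschitz graph of $b$ gives $\|\beta\|_{L^4}\ls\|\beta\|_{H^{1/2}}\ls Ld^{1/2}$, and clearly $\|\varrho\|\le N^{-1/2}d^{1/2}$. In the layer $b-1/N<z<h$, vertical integration from the plate gives $|u-\beta e_3|+|h_t-\beta|\ls\varrho$. Hence, by Bernstein's inequality,
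\begin{equation}\label{tr}
N^{1/2}\|P_Nh_t\|+\|b_t\|_{L^4}+N^{-1}\|\nabla b_t\|_{L^4}\ls Ld^{1/2}.
\end{equation}

Let $\phi=P_N\phi$ be independent of time with $\|\phi\|=1$, and let $g=\nabla\Delta^{-1}\phi$. Take a smooth $\theta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Then
\[
\Phi=\big(-\partial_z(\Theta g),\dv_x(\Theta g)\big),\qquad\Theta=\theta(N(z-b)),
\]
forms a test pair with $\phi$, and it vanishes below the layer. The function $G=N|g|+|\nabla g|+N^{-1}|\nabla^2g|$ satisfies $\|G\|_{L^q}\ls N^{1-2/q}$ for $q\ge2$, and
\[
|\Phi|\ls LG,\qquad|\nabla\Phi|\ls NL^2G,\qquad|\partial_t\Phi|\ls LG(N|b_t|+|\nabla b_t|).
\]
Define $n$ and $f$ in the range of $P_N$ by
\[
(n,\phi)=(u,\Phi),\qquad (f,\phi)=(u,\partial_t\Phi+u\cdot\nabla\Phi)-(\nabla u,\nabla\Phi)-\langle\F(h),\phi\rangle .
\]
The layer has thickness $O(1/N)$ and $|u|\ls|\beta|+\varrho$ in it. So H\"older's inequality and \eqref{tr} give
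\[
\|f\|\ls L^4\big(d+N^{1/2}d^{1/2}\big)+N^{1/2},\qquad\|n\|\ls LN^{-1/2}.
\]

We also need the bound
\begin{equation}\label{n}
\|n\|\ls L^2N^{-3/2}d^{1/2}.
\end{equation}
The contribution of $u-\beta e_3$ to $(u,\Phi)$ is $O(LN^{-1}\|\varrho\|)$. What remains is the pairing of $\beta$ with
\[
\int_0^h\Phi_3\,dz=\phi\,(h-\chi_{1/N}h)+\frac CN\phi-\dv(\Delta^{-1}\phi\,\nabla b)+\Delta^{-1}\phi\,\Delta b .
\]
The first and last terms are $O(N^{-3/2})$ in $L^{4/3}\subset H^{-1/2}$. The other two are $O(LN^{-3/2})$ in $H^{-1/2}$, by their frequency localization. This proves \eqref{n}.

By \eqref{weak}, the function $Z=P_Nh_t+n+i\Delta P_Nh$ solves $Z_t=i\Delta Z+f-i\Delta n$. Since $D(I)\le K$, it follows that
\[
\|Z(s)-e^{i(s-t)\Delta}Z(t)\|\ls L^4(D(I)+N^{-1})^{1/2},\qquad s,t\in I\cap\mathcal T .
\]
For $|j|\ge N$, the mean of $e^{2is|j|^2}$ over $I$ has modulus at most $1/N\le1/2$. Therefore the mean of $\|\operatorname{Re}e^{i(s-t)\Delta}Z(t)\|^2$ over $s\in I$ is at least $\frac14\|Z(t)\|^2$. On the other hand, the mean of $\|\operatorname{Re}Z(s)\|^2$ is $O(L^4D(I))$, by \eqref{tr} and \eqref{n}. This bounds $\|Z(t)\|$, and $\|n(t)\|\ls LN^{-1/2}$ finishes the proof.
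\end{proof}

Integrating in time recovers the $L^2H^{2+s}$ bound of \cite{MS}. A mild decay of the dissipation removes the factor $L$.

\begin{cor}\label{good}
Let $t_0\in\mathcal T$ and let \eqref{K} hold on $[t_0-\rho_0,t_0]$. Suppose that $D(t_0-\rho,t_0)\le\rho^{1/2}$ for all $\rho\le\rho_0$. Then, with $C=C(K,\F,\rho_0)$,
\[
\|\nabla h(t_0)\|_{L^\infty}\le C,\qquad e_N(t_0)\le C\big(D(t_0-1/N,t_0)+N^{-1}\big)\quad\text{for }N\ge1/\rho_0 .
\]
\end{cor}

\begin{proof}
Let $1/\rho_0\le N'\le N$. Lemma \ref{freq} and \eqref{LN} give $e_{N'}\ls(1+\log N')^4N'^{-1/2}$ on $[t_0-1/N',t_0]$, which contains $[t_0-1/N,t_0]$. So the sum in \eqref{LN} is bounded on the latter interval, uniformly in $N$. Now apply the lemma again.
\end{proof}

\section{The linear problem}

In this section and the next, $\sigma=2/5$ and $0<T\le1$. The data are as in Theorem \ref{local}, except that $h_0\in H^{12/5}$ is replaced by
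\begin{gather}
h_0\ge1/K,\qquad\|u_0\|+\|h_1\|+\|h_0\|_{H^2}+\|\nabla h_0\|_{L^\infty}\le K,\label{data}\\
\varepsilon:=T^{1/20}+T^{1/4}\|\nabla u_0\|+T^{3/20}\sup_NN^\sigma e_N(0)^{1/2}\le1 .\label{eps}
\end{gather}
We freeze the coefficients at $\zeta_*=\E h_0$ and mark frozen objects by a star. Since $\nabla\zeta_*$ is bounded in $L^\infty\cap W^{1,3}$, the matrices $B_*^{\pm1}$ are multipliers of $H^1(Q)$, and $\fa_*(U,U)\simeq\|U\|_{H^1}^2$ on $\V$. Constants do not depend on $T$ unless they are written $C_T$.

\subsection{Function spaces}

We use half derivatives in time, as in \cite{Ka}. Recall Mikhlin's theorem \cite[Theorem 6.1.6]{BL}: a symbol $s(\tau)$, with values in the operators between two Hilbert spaces, is an $L^p$ multiplier for $1<p<\infty$ if $s$ and $\tau s'$ are bounded. For $p\in\{2,8\}$ and $\mathsf D=(T^{-1}+\partial_t)^{1/2}$ put
\[
|W|_p=\|W\|_{L^p(\R;H^1(Q))}+\|\mathsf DW\|_{L^p(\R;L^2(Q))}.
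\]
The last term is equivalent to $T^{-1/2}\|W\|_{L^pL^2}+\||\partial_t|^{1/2}W\|_{L^pL^2}$. We need the following spaces of functions on $(0,T)$.
\begin{itemize}
\item $\U_p$ consists of the sums $U^c+W|_{(0,T)}$ with $U^c$ independent of time. Its norm is the infimum of $T^{1/p}\|U^c\|_{H^1}+|W|_p$.
\item $\U_p^0$ consists of the restrictions of those $W$ that vanish for $t<0$. Its norm is the infimum of $|W|_p$.
\item $\fM$ is the Banach algebra of coefficients $c(t,x,y)$, continued as constants in time outside $[0,T]$, with
\[
\|c\|_\fM=\sup_t\big(\|c\|_{L^\infty}+\|\nabla c\|_{L^3}\big)+\int_\R\sup_t\|c(t+s)-c(t)\|_{L^3}\frac{ds}{|s|^{3/2}} .
\]
\item $\mathbb P$ consists of the $h$ of constant mean with $\|h\|_{\mathbb P}=\operatorname{ess\,sup}_t(\|h\|+\sup_NN^\sigma e_N^{1/2})<\infty$.
\end{itemize}
For $a\in\R^2$ let $\tau_a$ be the translation in $x$, let $\delta_a=\tau_a-1$, and put
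\[
[w]_X=\sup_a|a|^{-\sigma}\|\delta_aw\|_X .
\]
Let $\V_T$ be $\V$ with the norm $\|\Phi\|_{H^1}+T^{-1/2}\|\Phi\|$. Finally, let $\fB=(L^2(Q),H^1(Q))_{1/2,1}$. This space embeds into $L^3(Q)$, has traces in $L^2(\Gamma)$, and $\|\Phi\|_\fB\ls T^{1/4}\|\Phi\|_{\V_T}$.

\begin{lem}\label{spaces}
\begin{enumerate}
\item[(1)] The embeddings $\U_8\subset\U_2$ and $\U_8^0\subset\U_2^0$ have norm $O(T^{3/8})$.
\item[(2)] $\|W\|_{C_b(\R;\fB)}\ls T^{1/8}|W|_8$ and $\|W\|_{L^{8/3}\fB}\ls T^{1/8}|W|_2$.
\item[(3)] $\|cU\|_{\U_p^0}\ls\|c\|_\fM\|U\|_{\U^0_p}$. If $c(0)=0$, then $\|cU\|_{\U_p^0}\ls\|c\|_\fM\|U\|_{\U_p}$.
\item[(4)] $[\nabla\E h]_\fM\ls\|h\|_{\mathbb P}$ and $\|\nabla\E(h-h(0))\|_\fM+\|h-h(0)\|_{L^\infty H^2}\ls T^{\sigma/2}\|h\|_{\mathbb P}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Multiply $W$ by a cutoff function of $t/T$, rescale time and use H\"older's inequality.

(2) The part of $W$ at time frequency $\omega=2^l/T$, $l\ge0$, has norm $O(\omega^{-1/4}|W|_p)$ in $L^p\fB$. In both cases Bernstein's inequality costs $\omega^{1/8}$, and we can sum over $l$.

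(3) We have $|\partial_t|^{1/2}W(t)=C\int(W(t)-W(t+s))|s|^{-3/2}ds$. So the commutator of $|\partial_t|^{1/2}$ with $c$ maps $L^pL^6$ to $L^pL^2$ with norm $O(\|c\|_\fM)$, and $|cW|_p\ls\|c\|_\fM|W|_p$. If $c(0)=0$, the part $s>T$ of the integral in the norm gives $\sup_t\|c\|_{L^3}\ls T^{1/2}\|c\|_\fM$. We may then cut $c$ off smoothly on $[T,2T]$, and the same formula gives $|cU^c|_p\ls T^{1/p}\|c\|_\fM\|U^c\|_{H^1}$.

(4) Let $\|h\|_{\mathbb P}=1$. The function $\nabla\E P_Nh$ is $O(N^{-\sigma})$ in $L^\infty\cap W^{1,3}$. Its increments over a time $s$ are $O(N^{-\sigma}\min(1,N^2|s|,N^2T))$ in this norm, and $N$ times smaller in $L^3$. Hence $\|\delta_a\nabla\E P_Nh\|_\fM\ls N^{-\sigma}\min(1,N|a|)$, and the contribution of $P_Nh$ to the second estimate is $O(N^{-\sigma}\min(1,NT^{1/2}))$. Sum over $N$.
\end{proof}

\subsection{The basic estimates}

Consider the problem
\begin{equation}\label{lin}
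\partial_t\big[\langle U,\Phi\rangle_*+(G,\Phi)\big]+\fa_*(U,\Phi)+(\Delta h,\Delta\gamma\Phi)=\langle f,\Phi\rangle,\qquad h_t=\gamma U+k,
\end{equation}
for all $\Phi\in\V$ with $\gamma\Phi\in H^2$, where $k$ has mean zero. A solution with data $(U^0,h^0)\in\V\times H^2$ is a pair in $L^2\V\times L^\infty H^2$ such that $h(0)=h^0$ and the bracket has the initial value $\langle U^0,\Phi\rangle_*$. As in Section 3 we use the momentum of the plate together with the adjacent fluid:
\[
m=\gamma U+R^*(M_*U+G),\qquad Z=m+i\Delta h .
\]

\begin{lem}\label{basic}
Problem \eqref{lin} has a unique solution whenever the right side of
\begin{equation}\label{l1}
\|U\|_{L^2H^1}+\|Z\|_{L^\infty L^2\cap L^2H^{1/2}}\ls\|U^0\|+\|\gamma U^0\|+\|\Delta h^0\|+\|f\|_{L^2\V_T'}+\|G\|_{\U_2^0}+\|k\|_{L^2H^{3/2}}
\end{equation}
is finite, and then \eqref{l1} holds. For $p\in\{2,8\}$ and any $V\in C^1([0,T];\V)$ with $V(0)=U^0$,
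\begin{equation}\label{l2}
\|U-V\|_{\U_p^0}\ls\|V\|_{L^pH^1}+T^{1/2}\|V_t\|_{L^pL^2}+\|Z\|_{L^pH^{1/2}}+\|f\|_{L^p\V_T'}+\|G\|_{\U_p^0}.
\end{equation}
\end{lem}

\begin{proof}
For uniqueness, integrate a solution with zero data once in time. The result can be tested with itself, so it vanishes. In the estimates we work on $(0,\infty)$ and give every function the weight $e^{-t/T}$. The versions on $(0,T)$ follow by causality, on extending $G$ with comparable norm and all other source terms by zero.

\emph{Step 1: the plate.} Testing with $R\phi$ and adding $|\nabla|m$ to both sides gives
\begin{align*}
m_t+|\nabla|m+\Delta^2h&=R^*(f-\fa_*(U,\cdot))+|\nabla|m,\\
(\Delta h)_t-\Delta m&=\Delta\big(k-R^*(M_*U+G)\big).
\end{align*}
On the Fourier mode $j\ne0$, the left side is an oscillator whose propagator is $O(e^{-|j|t/2})$. Let $g_j$ be the Fourier coefficient of the right side and $\nu_j=|j|+T^{-1}$. In the weighted norms,
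\[
\|Z_j\|_{L^\infty}^2+\nu_j\|Z_j\|_{L^2}^2\ls|Z_j(0)|^2+\nu_j^{-1}\|g_j\|_{L^2}^2 .
\]
Since $\|R\phi\|_{\V_T}^2\ls\sum\nu_j|\phi_j|^2$, summation and \eqref{R} give
\begin{equation}\label{l3}
\|Z\|_{L^\infty L^2\cap L^2H^{1/2}}\ls\|Z(0)\|+\|U\|_{L^2H^1}+\|G\|_{L^2H^1}+\|f\|_{L^2\V_T'}+\|k\|_{L^2H^{3/2}} .
\end{equation}

\emph{Step 2: the fluid.} Let $A$ be the operator of a symmetric coercive form on $\mathcal K$, where $\mathcal K\subset\mathcal H$ are Hilbert spaces, and define $\mathcal K_T$ like $\V_T$. If $\partial_t(w+g)+Aw=f$ with zero initial value, then
\begin{equation}\label{par}
\|w\|_{L^p\mathcal K}+\|\mathsf Dw\|_{L^p\mathcal H}\ls\|f\|_{L^p\mathcal K_T'}+\|\mathsf Dg\|_{L^p\mathcal H}
\end{equation}
for the weighted functions. This follows from Mikhlin's theorem and the spectral theorem, applied to $(T^{-1}+i\tau+A)^{-1}$.

Let $\V_1=\{\Phi\in\V:\gamma\Phi+R^*M_*\Phi=0\}$. This is the orthogonal complement of the range of $R$ for $\langle\cdot,\cdot\rangle_*$. On $\V_1$ we have $\|\gamma\Phi\|_{H^{1/2}}\ls\|\Phi\|$ and $\|\gamma\Phi\|_{H^{3/2}}\ls\|\Phi\|_{H^1}$. The operator $\mathsf S=1+R^*M_*R$ is positive definite on $L^2$, and $\mathsf S-1$ maps $H^{-1/2}$ to $H^{1/2}$. So $\mathsf S^{-1}$ is bounded on $H^{\pm1/2}$. Hence the projection onto $\V_1$,
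\[
\mathsf P\Phi=\Phi-R\mathsf S^{-1}(\gamma\Phi+R^*M_*\Phi),
\]
is bounded for the $H^1$ norm and for the $L^2$ norm. With $n=m-\gamma V-R^*M_*V$ we have
\begin{equation}\label{dec}
U-V=w+R\mathsf S^{-1}(n-R^*G),\qquad w=\mathsf P(U-V).
\end{equation}
By \eqref{l3}, $h\in L^2H^{5/2}$, so every $\Phi\in\V_1$ is admissible in \eqref{lin}. By orthogonality,
\[
\partial_t\big[\langle w,\Phi\rangle_*+(G,\Phi)\big]+\fa_*(w,\Phi)=\langle f,\Phi\rangle-\fa_*(U-w,\Phi)-\langle\Delta^2h,\gamma\Phi\rangle-\langle\mathsf PV_t,\Phi\rangle_* .
\]
Now \eqref{par} with $\mathcal K=\V_1$ bounds $w$ in $\U_p^0$, and hence $U$ in $L^pH^1$, by the right side of \eqref{l2}. Next, $n(0)=0$ and
\[
n_t-\Delta n=-\Delta n-\Delta^2h+R^*(f-\fa_*(U,\cdot))-\gamma V_t-R^*M_*V_t .
\]
We apply \eqref{par} with $\mathcal K=H^{1/2}$ and $\mathcal H=H^{-1/2}$, regarding the whole right side as given. This bounds $R\mathsf S^{-1}n$ in $\U_p^0$, and \eqref{dec} yields \eqref{l2}.

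\emph{Step 3: the energy.} If $f,G,k$ vanish, the Galerkin method and the energy estimate give a solution and bound it in $L^2H^1$. Then \eqref{l1} follows from \eqref{l3}. By linearity it remains to treat zero initial data. By density we may assume that $f,G,k$ are smooth and compactly supported in $t>0$, and that $k$ is smooth in $x$. The Galerkin method then gives a solution that is smooth in time. Testing with $e^{-2t/T}U$ we get, for the weighted functions,
\[
\|U\|_{L^2H^1}^2\ls\big(\|f\|_{L^2\V_T'}+|G|_2\big)|U|_2+\|k\|_{L^2H^{3/2}}\|Z\|_{L^2H^{1/2}} .
\]
Steps 1 and 2, with $V=0$, bound $|U|_2+\|Z\|_{L^2H^{1/2}}$ by $\|U\|_{L^2H^1}$ and the data. This proves \eqref{l1}.
\end{proof}

\subsection{The fractional estimate}

Let $\X$ be the space of pairs $(U,h)$, with $U$ taking values in $\V$, and $\Y$ the space of triples $(f,G,k)$, normed by
\begin{align*}
\|(U,h)\|_\X&=T^{1/8}\|U\|_{\U_8}+T^{3/20}\big([U]_{\U_2}+[h]_{L^2H^{5/2}}+\|h\|_{\mathbb P}\big),\\
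\|(f,G,k)\|_\Y&=T^{1/8}\big(\|f\|_{L^8\V_T'}+\|G\|_{\U_8^0}\big)+T^{3/20}\big([f]_{L^2\V_T'}+[G]_{\U_2^0}\big)+[k]_{L^2H^{3/2}\cap L^\infty L^2}.
\end{align*}
The first part of the $\X$ norm will control the convection, and the second the geometry.

\begin{lem}\label{frac}
Let $U_0$ be the Piola transform of $u_0$. The solution of \eqref{lin} with data $(U_0,h_0)$ satisfies
\[
\|(U,h)\|_\X\ls\varepsilon+\|(f,G,k)\|_\Y .
\]
For zero initial data the term $\varepsilon$ can be omitted.
\end{lem}

\begin{proof}
The second claim follows from the first by linearity and scaling. Let $Y=\|(f,G,k)\|_\Y$. Lemma \ref{basic} with $V=U_0$ gives $\|U\|_{L^2H^1}+\|U-U_0\|_{\U_2^0}\ls1+Y$. The pair $(\delta_aU,\delta_ah)$ solves \eqref{lin} with initial data $(\delta_aU_0,\delta_ah_0)$ and sources
\[
\delta_af-(\fa_{\tau_a\zeta_*}-\fa_*)(\tau_aU,\cdot),\qquad\delta_aG+(\delta_aM_*)\tau_a(U-U_0),\qquad\delta_ak .
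\]
We have $\|\delta_a\nabla\zeta_*\|_\fM\ls|a|^\sigma T^{-3/20}\varepsilon$. The same bound holds for $\|\delta_ah_1\|$, for $\|\delta_a\Delta h_0\|$, and for $\|\delta_aU_0\|\ls|a|^\sigma\|U_0\|_{H^1}^\sigma\ls|a|^\sigma T^{-1/10}$. The function $Z$ of this problem is $\delta_aZ-R^*((\delta_aM_*)\tau_aU_0)$. Thus \eqref{l1} gives
\begin{equation}\label{Zs}
T^{3/20}[Z]_{L^\infty L^2\cap L^2H^{1/2}}\ls\varepsilon+Y .
\end{equation}
Take $V=e^{-t/|a|}\delta_aU_0$ if $|a|\le T$, and $V=\delta_aU_0$ otherwise. Then $\|V\|_{\U_2}$ and the terms containing $V$ in \eqref{l2}, for $p=2$, are bounded by
\[
C\min(|a|,T)^{1/2}\|U_0\|_{H^1}\ls|a|^\sigma T^{-3/20}\varepsilon .
\]
So \eqref{l2} gives $T^{3/20}[U]_{\U_2}\ls\varepsilon+Y$.

Next we interpolate \eqref{Zs} on each dyadic block. Since $0<\frac12-\sigma<\frac18$,
\begin{equation}\label{Z8}
\|Z\|_{L^8H^{1/2}}\ls T^{-3/20}(\varepsilon+Y)\sum_NN^{1/2-\sigma}\min(T,N^{-1})^{1/8}\ls T^{-1/8}(\varepsilon+Y).
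\end{equation}
Now \eqref{l2} with $p=8$ and $V=U_0$ bounds $T^{1/8}\|U\|_{\U_8}$. Finally, $h_t=m-R^*(M_*U+G)+k$, and $U$ and $G$ are $O(1+Y)$ in $L^\infty L^2$ by Lemma \ref{spaces}(2). Together with \eqref{Zs} this bounds $T^{3/20}\|h\|_{\mathbb P}$.
\end{proof}

\section{Local solutions from rough data}

We construct the local solution, show that it is smooth for positive times, estimate its acceleration near $t=0$, and compare it with weak solutions.

\subsection{Existence and smoothing}

\begin{lem}\label{exist}
There is $\varepsilon_*=\varepsilon_*(K,\F)>0$ such that, if \eqref{data} holds and $\varepsilon\le\varepsilon_*$, then \eqref{flat2} with $h_t=\gamma U$ has a solution $(U,h)\in\X$ with data $(U_0,h_0)$. For all multi-indices $\beta$ it satisfies
\begin{equation}\label{anal}
\|t^{|\beta|}\partial_x^\beta(U,h)\|_\X\le C_T^{|\beta|+1}\beta! .
\end{equation}
It is $C^\infty$ up to the boundary for $0<t<T$.
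\end{lem}

\begin{proof}
\emph{Step 1: contraction.} We use Angenent's parameter trick \cite{An}. A pair solves the problem exactly when its translate by $\lambda t$, $\lambda\in\R^2$, solves \eqref{lin} with $G=(M-M_*)U$, $k=\lambda\cdot\nabla h$ and
\begin{align*}
\langle f,\Phi\rangle={}&(\fa_*-\fa_\zeta)(U,\Phi)-\fn_\zeta(U,U,\Phi)-\langle\F(h),\gamma\Phi\rangle\\
&+(\lambda\cdot\nabla_x(MU),\Phi)+\langle\lambda\cdot\nabla\gamma U,\gamma\Phi\rangle .
\end{align*}
We estimate these sources in $\Y$ on the set $\mathcal B=\{\|(U,h)\|_\X\le r_0,\ h(0)=h_0\}$, where $r_0\le1$.

Let $\mathfrak A$ be the Banach algebra with norm $\|c\|_\fM+T^\sigma[c]_\fM$. The functions $\nabla\zeta_*$ and $1/J_*$ are bounded in $\mathfrak A$, and by Lemma \ref{spaces}(4),
\[
\|\nabla\E(h-h(0))\|_{\mathfrak A}\ls T^{1/20}\|(U,h)\|_\X .
\]
Every coefficient in $M$, $\fa_\zeta$ and $\fn_\zeta$ is a polynomial in $\nabla\zeta$ and $1/J$. For small $T$ it is therefore an analytic function on $\mathcal B$ with values in $\mathfrak A$. Its Lipschitz constant and its distance from the frozen value are $O(T^{1/20})$.

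When $\delta_a$ falls on a coefficient $c$, it costs $|a|^\sigma T^{-\sigma}\|c\|_{\mathfrak A}$ and leaves an undifferenced term to be measured in $L^2$ in time. Passing from $L^8$ to $L^2$ gains $T^{3/8}$, and $T^{3/20-\sigma+3/8}=T^{1/8}$ is the weight of the $L^8$ norms. With Lemma \ref{spaces}(3), this shows that $G$ and $(\fa_*-\fa_\zeta)(U,\cdot)$ have norm and Lipschitz constant $O(T^{1/20})$. It also shows that differences of the coefficients of $\fn_\zeta$ need no separate treatment.

By H\"older's inequality in $Q$ and on $\Gamma$,
\[
\|\fn_\zeta(V,U,\cdot)\|_{\V_T'}\ls\|U\|_{H^1}\min\big(\|V\|_\fB,\ T^{1/4}\|V\|_{H^1}\big).
\]
We split $V=V^c+W$, and use the second bound for $V^c$ and the first, with Lemma \ref{spaces}(2), for $W$. This gives
\[
\|\fn_\zeta(V,U,\cdot)\|_{L^p\V_T'}\ls T^{1/8}\|V\|_{\U_8}\|U\|_{\U_p},\qquad
\|\fn_\zeta(V,U,\cdot)\|_{L^2\V_T'}\ls T^{1/8}\|V\|_{\U_2}\|U\|_{\U_8}.
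\]
So the convective term has norm $O(\|(U,h)\|_\X^2)$ and Lipschitz constant $O(r_0)$. By (A) and Lemma \ref{spaces}(4), the term with $\F$ has norm and Lipschitz constant $O(T^{1/4})$. For the terms with $\lambda$ both are at most $C_T|\lambda|$.

We choose $r_0$ small, then $\varepsilon_*\ll r_0$, and then $|\lambda|$ small. By Lemma \ref{frac}, solving \eqref{lin} with these sources is a contraction of $\mathcal B$ into its interior. For $\lambda=0$ the fixed point $(U,h)$ has norm $O(\varepsilon)$.

\emph{Step 2: analyticity in $x$.} By the analytic implicit function theorem, the fixed point is analytic in $\lambda$. Translation by $\lambda t$ is bounded on $\X$, uniformly for $|\lambda|\le1$. Indeed,
\[
\|(\tau_{\lambda t}-\tau_{\lambda s})W\|\ls\min(1,|t-s|)\|W\|_{H^1},
\]
which controls its commutator with $|\partial_t|^{1/2}$ and its action on $U^c$. Hence $\tau_{\lambda t}(U,h)$ lies in $\mathcal B$ and is the fixed point for $\lambda$. The Cauchy estimates at $\lambda=0$ are \eqref{anal}.

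\emph{Step 3: smoothness.} All statements here are local in $(0,T)$. By \eqref{anal}, $\zeta$ is Lipschitz in time with values in $C^\infty(\overline Q)$. Moreover, all $x$-derivatives of $U$ are in $L^8H^1$, and hence in $L^8L^\infty$. So $W=U$ solves an equation
\begin{equation}\label{reg}
\langle W_t,\Phi\rangle_\zeta+\fa_\zeta(W,\Phi)=(f_1,\Phi)+(f_2,\gamma\Phi),\qquad f_1,f_2\in L^2L^2,\quad\gamma W\in L^2H^{3/2}.
\end{equation}
Both forms are symmetric, coercive and Lipschitz in time. The Galerkin method with the test function $W_t$, together with uniqueness in $L^2\V$, gives $W_t,\gamma W_t\in L^2L^2$ and $W\in L^\infty H^1$. The regularity theorem for the stationary Stokes system in a smooth domain \cite[Chapter IV]{Ga} gives $W\in L^2H^2$.

The same conclusions hold for $W=\partial_t^i\partial_x^\beta U$, by induction on $i$ and, for fixed $i$, on $|\beta|$, using difference quotients. Indeed, at stage $i$ we know that $h\in H^{i+1}_tC^l$ for all $l$. The differentiated equation then has the form \eqref{reg}, for the following reasons.
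\begin{itemize}
\item Derivatives of the mass and viscous coefficients are bounded. They multiply lower derivatives of $U$, which lie in $H^1L^2\cap L^2H^2$, so the viscous terms can be integrated by parts.
\item Derivatives of $\zeta_t$ lie in $L^2C^l$ and multiply terms in $L^\infty L^2$.
\item The derivatives of $\Delta^2h+\F(h)$ lie in $L^\infty L^2$, by (A).
\item For $i\ge1$, each convective product has a factor with fewer than $i$ time derivatives. All $x$-derivatives of that factor are in $L^\infty H^1$. So the product is $O(1+\|W\|_{H^1})$ in $L^2$, which Gronwall's lemma absorbs.
\end{itemize}
Finally, the higher Stokes estimates, applied to the time-differentiated equations, give all derivatives in $y$.
\end{proof}

This solution satisfies the energy equality, and $U\in C([0,T];\fB)$, $h\in C([0,T];H^2)$. So it is a Leray-Hopf solution with the given data. In the rest of this section constants may depend on it.

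\subsection{The acceleration near the initial time}

Our bounds do not give $U_t\in L^1L^2$ near $t=0$. The following substitute is enough for uniqueness.

\begin{lem}\label{acc}
There is a function $X$, which lies in $L^{5/4}(0,T')$ for all $T'<T$, such that $|(U_t(t),\Psi)|\le X(t)\|\Psi\|_{H^{3/8}(Q)}$ for all vector fields $\Psi$.
\end{lem}

\begin{proof}
Put $w=U_t+R\Delta^2h$, so that $\gamma w=h_{tt}+\Delta^2h$. Then \eqref{flat} reads
\begin{equation}\label{w}
\langle w,\Phi\rangle_\zeta+\fa_\zeta(U,\Phi)=(f,\Phi)-(\F(h),\gamma\Phi),
\end{equation}
where $f=MR\Delta^2h-JB^TB_tU-B^T((U-\zeta_te_3)\cdot\nabla v)$. Since $U\in L^\infty\fB$, this gives
\begin{equation}\label{k0}
|\langle w,\Phi\rangle_\zeta|\ls\kappa_0\|\Phi\|_{H^1},\qquad\kappa_0=1+\|U\|_{H^1}+\|h\|_{H^{5/2}}\in L^8(0,T),
\end{equation}
where the integrability of the last term follows as in \eqref{Z8}. Taking $\Phi=w$ in \eqref{w}, and using $\|\F(h)\|\ls1+\|h\|_{H^3}$, we get for any $\epsilon>0$
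\begin{gather*}
\langle w,w\rangle_\zeta+\frac d{dt}\fa_\zeta(U,U)\ls1+\|f\|^2+\|h\|_{H^3}^2+\|U\|_{H^1}\|h\|_{H^{9/2}}+\|h_t\|_{H^{2+\epsilon}}\|U\|_{H^1}^2,\\
\|f\|\ls\|h\|_{H^{7/2}}+\big(\|h_t\|_{H^1}+\|\langle\nabla_x\rangle^{3/5}U\|_{H^1}\big)\|U\|_{H^1}.
\end{gather*}
On the interval $(t/2,2t)$ we have $\|U\|_{L^2H^1}\ls t^{3/8}$. Interpolation in \eqref{anal} gives there, for $s\ge\sigma$,
\[
\|\langle\nabla_x\rangle^sU\|_{L^8H^1}\ls t^{-s},\qquad\|h_t\|_{L^\infty H^s}+\|h\|_{L^2H^{s+5/2}}\ls t^{\sigma-s-\epsilon}.
\]
We integrate the differential inequality against a cutoff in time. The largest terms are $t^{-6/5-2\epsilon}$ and $t^{3/8-8/5-\epsilon}$, and both are $O(t^{-5/4})$. Thus $\kappa_1=\langle w,w\rangle_\zeta^{1/2}+\|h\|_{H^{7/2}}+\kappa_0$ satisfies $\|\kappa_1\|_{L^2(t,2t)}\ls t^{-5/8}$. For $X=C\kappa_1^{2/3}\kappa_0^{1/3}$, H\"older's inequality gives
\[
\|X\|_{L^{5/4}(t,2t)}\ls t^{\frac45-\frac13-\frac1{24}-\frac5{12}}=t^{1/120},
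\]
which is summable over dyadic $t$.

By \eqref{R}, $|(R\Delta^2h,\Psi)|\ls\|h\|_{H^{19/6}}\|\Psi\|_{H^{1/3}}\ls X\|\Psi\|_{H^{3/8}}$. It remains to estimate $(w,\Psi)$ for $\|\Psi\|_{H^{3/8}}=1$. Let $q\in H^1(Q)$ solve
\[
\int_QM^{-1}(\nabla q-\Psi)\cdot\nabla\xi+\int_{y=1}q\,\xi=0\qquad\text{for all }\xi\in H^1(Q).
\]
The field $\Phi=M^{-1}(\Psi-\nabla q)$ is solenoidal. Its normal trace is $0$ at the bottom and $q_1=q|_{y=1}\in H^{1/2}$ at the top. Hence
\begin{equation}\label{split}
(w,\Psi)=(Mw,\Phi-Rq_1)+\langle w,Rq_1\rangle_\zeta .
\end{equation}
The matrix $M$ is bounded in $C^{2/5}(\overline Q)$, so differences in $x$ give $\|\delta_aq\|_{H^1}\ls|a|^{3/8}$. Thus $\nabla q$ and $\Phi$ are bounded in $L^2_yH^{1/3}_x$. The identities $\partial_y\Phi_3=-\partial_1\Phi_1-\partial_2\Phi_2$ and $\partial_y\nabla_xq=\nabla_x\partial_yq$ bound $\Phi_3$ and $\nabla_xq$ also in $H^1_yH^{-2/3}_x$, and hence in $H^{1/3}(Q)$. The definition of $\Phi_3$ can be solved for $\partial_yq$, so all of $\Phi$ is bounded in $H^{1/3}(Q)$.

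Let $H_0$ be the space of solenoidal $L^2$ fields with zero normal trace, and let $\V_0=\V\cap\ker\gamma$. It is known that $[H_0,\V_0]_{1/3}=H_0\cap H^{1/3}$ \cite{FM}, and $\Phi-Rq_1$ is bounded in this space. The functional $(Mw,\cdot)$ has norm $O(\kappa_1)$ on $H_0$ and, by \eqref{k0}, norm $O(\kappa_0)$ on $\V_0$. So both terms in \eqref{split} are $O(\kappa_1^{2/3}\kappa_0^{1/3})$.
\end{proof}

\subsection{Uniqueness among weak solutions}

As in \cite{SS}, we move the regular solution to the domain of the weak one.

\begin{lem}\label{uniq}
A Leray-Hopf solution that satisfies \eqref{K} and has the data of Lemma \ref{exist} coincides with the solution constructed there, as long as both exist.
\end{lem}

\begin{proof}
Let $(u,h)$ be the weak solution, and mark the regular one by bars. Put
\[
\hat h=h-\bar h,\quad\hat\zeta=\E\hat h,\quad W=U-\bar U,\quad\tilde u\circ\psi=B\bar U,\quad w=u-\tilde u,
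\]
and let $Y=\|\nabla w\|$ and $\cE=\frac12(\|w\|^2+\|\hat h_t\|^2+\|\Delta\hat h\|^2)$.

\emph{Step 1: bounds in the rough geometry.} Below, $q<2$ is close to $2$ and $p<\infty$ is arbitrary. The function $\nabla\zeta$ is bounded in $L^\infty_yL^p_x$, and $H=|\nabla^2\zeta|+|\nabla^2\bar\zeta|$ is bounded in $L^3\cap L^2_yL^4_x$. The same bounds hold for $\nabla\hat\zeta$ and $\nabla^2\hat\zeta$ with the factor $\cE^{1/2}$. It follows that $\nabla(w\circ\psi)$ is $O(Y)$ in $L^2_yL^q_x$ for every $q<2$. By the trace theorem, $w\circ\psi$ is then $O(Y)$ in $L^\infty_yL^{2q}_x$, and $\|\hat h_t\|_{H^s}\ls Y$ for every $s<1/2$. Also $\|\nabla\hat\zeta_t(\cdot,y)\|\ls(1-y)^{s-1}\|\hat h_t\|_{H^s}$. Consequently
\begin{equation}\label{W}
\begin{gathered}
\|W\|_{L^\infty_yL^{2q}_x}+\|\nabla W\|_{L^2_yL^q_x}+\|\hat\zeta_t\|_{W^{1,q}}\ls Y,\\
\|W\|_{L^q}\ls\cE^{1/2},\qquad\|W\|_{L^{7/2}}\ls\cE^{1/8}Y^{3/4}.
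\end{gathered}
\end{equation}
In the same way $U,\zeta_t\in L^2W^{1,q}$.

\emph{Step 2: the relative energy.} For positive times, $(\tilde u,\bar h_t)$ can be used in \eqref{weak}. To see this, write $\bar U=(-\partial_yS,\dv_xS)$ with $S=-\int_0^y(\bar U_1,\bar U_2)$, and replace $S$ by $S(t,x,\theta_l(y))$. Here $\theta_l=0$ near $0$, $\theta_l=1$ near $1$, $\theta_l(y)=y$ on $[1/l,1-1/l]$, and $|\theta_l'|+|\theta_l''|/l\ls1$. The resulting fields are uniformly Lipschitz, because $\partial_yS=0$ on $\partial Q$. Their Piola images form test pairs with $\bar h_t$. The gradients of these images are dominated in $L^\infty L^{5/2}$ and their time derivatives in $L^2L^q$, so we may pass to the limit.

We combine the resulting identity with the energy inequality for $(u,h)$ and with
\[
\tfrac12\tfrac d{dt}\|\tilde u\|^2=(\tilde u,\partial_t\tilde u+u\cdot\nabla\tilde u).
\]
The last formula holds because $U-\zeta_te_3$ is tangent to $\partial Q$ and has divergence $-J_t$. We then subtract \eqref{flat} for the regular solution, tested with $W$. Let $\mathcal L_\zeta(U;\Phi)$ denote the sum of the first two terms of \eqref{flat}. For $s<t$ in $\mathcal T$ the result is
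\begin{equation}\label{rel}
\cE(t)+\int_s^tY^2\le\cE(s)-\int_s^t\Big((w\cdot\nabla\tilde u,w)+(\mathcal L_\zeta-\mathcal L_{\bar\zeta})(\bar U;W)+\langle\F(h)-\F(\bar h),\hat h_t\rangle\Big).
\end{equation}

\emph{Step 3: the error terms.} Put
\begin{gather*}
\kappa=1+\|\bar U\|_{H^1}\in L^8(0,T),\qquad\kappa'=\|\langle\nabla_x\rangle^{1/3}\bar U\|_{H^1}\in L^2(0,T),\\
\Xi=|\nabla\bar U|+H|\bar U|,\qquad\Xi'=|\nabla\hat\zeta|\,\Xi+|\nabla^2\hat\zeta||\bar U| .
\end{gather*}
Since $\|\bar U\|_{L^\infty_yL^{12}_x}\ls\kappa'$, we have $\|\Xi\|\ls\kappa$ and $\|\Xi\|_{L^2_yL^3_x}\ls\kappa'$. The same bounds hold for $\Xi'$, with the factor $\cE^{1/2}$ and an arbitrarily small loss in the exponent in $x$. We omit powers of $1+|\nabla\zeta|$, since every use of H\"older's inequality below has room to spare in $x$.

The mass term is $(\bar U_t,\Psi)$ with $\Psi=(M-\bar M)W$. By Lemma \ref{acc} and \eqref{W} it is bounded by
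\[
X\|\Psi\|_{L^q}^{3/5}\|\Psi\|_{W^{1,q}}^{2/5}\ls X\cE^{4/5}Y^{2/5}.
\]
The other inertial terms and $(w\cdot\nabla\tilde u,w)$ are bounded by
\[
\int_Q\Big(|\nabla\hat\zeta_t||\bar U|+(|\hat\zeta_t|+|W|)\,\Xi+|\nabla\hat\zeta||\nabla\bar\zeta_t||\bar U|+(|\bar U|+|\bar\zeta_t|)\,\Xi'\Big)|W| .
\]
As $\frac12+\frac16+\frac27<1$, this is $O(\kappa\cE^{1/8}Y^{7/4}+\kappa^2\cE^{1/2}Y)$. The viscous terms are bounded by
\[
\int_Q\Big(\Xi'\,(|\nabla W|+H|W|)+\Xi\,|\nabla^2\hat\zeta||W|\Big)\ls\kappa'\cE^{1/2}Y,
\]
and the term with $\F$ is $O(\cE^{1/2}Y)$. By Young's inequality, \eqref{rel} becomes
\[
\cE(t)\le\cE(s)+C\int_s^t\big(X^{5/4}+\kappa^8+\kappa'^2\big)\cE .
\]
Finally, $\cE(\tau_n)\to0$. Indeed, $\bar U$ is continuous in $L^3$, $B(\tau_n)\to B_*$ in $L^6$, and $\psi(\tau_n)\to\psi_*$ uniformly, with Jacobians bounded above and below. Gronwall's lemma gives $\cE=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
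The function $h_0$ is Lipschitz, so $h_1\in H^{1/2}$, and $\varepsilon\le\varepsilon_*$ for small $T$. Lemma \ref{exist} gives a solution. Given a second one, enlarge $K$ so that both satisfy \eqref{K} near $t=0$. By Lemma \ref{uniq}, both agree for a short time with the solution constructed for the new $K$. After that the first solution is smooth, and the proof of Lemma \ref{uniq} applies from a positive time on.
\end{proof}

\section{Proof of the main result}

We first locate the singular times, and then exclude them under the Serrin condition.

\subsection{The singular times}

Call $t_0\in\mathcal T$ \emph{admissible} if it is a Lebesgue point of $(u,h,h_t)$ in $L^2\times H^2\times L^2$, and $u(t_0)$ is a solenoidal $H^1$ field satisfying \eqref{bc}. Almost every time is admissible. After such a time, $(u,h)$ is a Leray-Hopf solution with data $(u,h,h_t)(t_0)$.

\emph{Proof of (1) and (2).} Let $t_*\in(0,T_*)$, and suppose that
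\[
\omega(\rho):=\rho^{-1/2}D(t_*-2\rho,t_*)\to0\qquad\text{as }\rho\to0 .
\]
For small $\ell$, the Hardy-Littlewood maximal inequality on $(t_*-2\ell,t_*)$ gives an admissible $t_0\in(t_*-\ell,t_*)$ with
\[
d(t_0)+\sup_{\rho\le\ell}\rho^{-1}D(t_0-\rho,t_0)\le C\omega(\ell)\ell^{-1/2}.
\]
For $\rho\ge\ell$ we have $D(t_0-\rho,t_0)\le\omega(\rho)\rho^{1/2}$. So Corollary \ref{good} applies, with $\rho_0$ independent of $\ell$. It gives \eqref{data} at the time $t_0$, with a constant independent of $\ell$, and
\[
\ell^{3/10}\sup_NN^{4/5}e_N(t_0)\le C\Big(\ell^{3/10}+\sup_{1/\rho_0\le N\le1/\ell}\omega(1/N)(N\ell)^{3/10}+\omega(\ell)\Big)\to0 .
\]
Also $\ell^{1/2}d(t_0)\to0$. Hence, with $T=2\ell$, the quantity $\varepsilon$ of \eqref{eps} tends to $0$ with $\ell$. By Lemmas \ref{exist} and \ref{uniq}, for small $\ell$ the solution is smooth on $(t_0,t_0+2\ell)$, and by \eqref{anal} the plate is analytic there. This interval contains $t_*$.

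This proves the first claim of (1). It also proves (2), since $\omega(\rho)\to0$ at a regular time. For any $d\in L^1_{loc}$, the set where $\limsup\rho^{-1/2}\int_{t-\rho}^{t+\rho}d>0$ has zero $\mathcal H^{1/2}$ measure \cite[Section 2.4.3]{EG}. This completes (1).

\emph{Proof of (3).} By the energy inequality, \eqref{K} holds on $(0,\infty)$. Suppose that $t_0>1$ is admissible, that $d(t_0)\le1$, and that $D(t_0-\rho,t_0)\le\rho$ for $\rho\le1$. Corollary \ref{good} gives \eqref{data} and $e_N(t_0)\ls1/N$. So the solution is smooth on $(t_0,t_0+T)$, with $T$ independent of $t_0$. Since $D(t-2,t)\to0$, the maximal inequality provides such a $t_0$ in $(t-T,t)$ for all large $t$.

\subsection{The Serrin condition}

Suppose that (4) fails. Regular times are dense and $\Sigma$ is closed. So, after a shift of time, the solution is smooth on an interval $[0,t_*)$, with $t_*\in\Sigma$ and $g=\|u\|_{L^s}^r\in L^1(0,t_*)$. We show that $d$ is bounded on $[0,t_*)$, which contradicts (1).

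Fix $t<t_*$, take all time norms over $(0,t)$, and put
\[
\Lambda=3+\|U\|_{L^\infty H^1\cap L^2H^2}+\|U_t\|_{L^2L^2}+\|(\Delta h,h_t)\|_{L^\infty H^1\cap L^2H^{3/2}} .
\]
Constants may now depend on the solution, but not on $t$. Splitting $h$ at frequency $\Lambda$ gives $\|\nabla\zeta\|_{L^\infty}\ls(\log\Lambda)^{1/2}$. We write $A\la A'$ for $A\le C(\log\Lambda)^CA'$. It suffices to prove $\Lambda\la\Lambda^{1-c}$ for some $c>0$. Logarithmic factors are thus harmless, except in the exponent of Gronwall's lemma. The test functions in Steps 2 and 3 below are those used in 2D by Liu \cite{Liu}.

\emph{Step 1: the geometric terms are subcritical.} Put
\[
\kappa=|\nabla^3\zeta|+|\nabla^2\zeta|^2+|\nabla\zeta_t|+|\zeta_t|^2,\qquad\fg=\kappa^{1/2}|\nabla U|+\kappa|U|,
\]
and define $\bar r,\bar s$ by $1/r+1/\bar r=1/s+1/\bar s=1/2$. For $Z=(\Delta h,h_t)$, Sobolev's inequality and the energy bound give
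\[
\|\kappa\|_{L^{\bar s}}\ls1+\|Z\|_{H^{1/2+3/s}}\ls1+\|Z\|^{1/r}\|Z\|_{H^1}^{1/r}\|Z\|_{H^{3/2}}^{3/s}.
\]
Hence $\|\kappa\|_{L^{\bar r}L^{\bar s}}\ls\Lambda^{1-1/r}$. Moreover, $\|U\|_{L^rL^s}\la1$, and $\|\nabla U\|_{L^b}^2\ls\|U\|_{L^s}\|U\|_{H^2}$ for $2/b=1/s+1/2$. With $\theta=1/(2r)\le1/4$ we obtain
\begin{equation}\label{g}
\|\fg\|_{L^2L^2}\la\Lambda^{1-\theta}.
\end{equation}
Since $|\nabla^2v|\la|\nabla^2U|+\fg$, we have $\|v\|_{L^\infty H^1\cap L^2H^2}\la\Lambda$. Interpolating $\nabla U$ and $\nabla v$ in $L^{\bar r}L^{\bar s}$ gives
\begin{equation}\label{conv}
\big\||U|(|\nabla U|+|\nabla v|)\big\|_{L^2L^2}\la\Lambda .
\end{equation}
We also use the identity
\begin{equation}\label{ut}
J(\partial_tu)\circ\psi=J\partial_tv-\zeta_t\partial_yv=JBU_t+(U\cdot\nabla\zeta_t)e_3-\partial_y(\zeta_tv),
\end{equation}
which shows that $|(\partial_tu)\circ\psi-BU_t|\la\fg$.

\emph{Step 2: horizontal derivatives.} We insert \eqref{ut} into \eqref{flat} and integrate by parts. The boundary terms cancel, and the first integral of \eqref{flat} becomes
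\[
(MU_t,\Phi)+\int_Q\zeta_t\big(v\cdot\partial_y(B\Phi)-U\cdot\nabla(B\Phi)_3\big)+\int_Q(U\cdot\nabla v)\cdot B\Phi .
\]
Now differentiate the equation in $x_j$ and take $\Phi=\partial_jU$. Each term in which the derivative falls on $\zeta$ is pointwise
\[
\la\fg\,\big(|U_t|+|\nabla^2U|+|U||\nabla U|+\fg\big),
\]
so it contributes $\la\Lambda^{2-\theta}$ by \eqref{g} and \eqref{conv}. The term with $\F$ contributes at most $C\|h\|_{L^2H^3}\|h_t\|_{L^2H^{3/2}}\ls\Lambda^{5/3}$. With $w\circ\psi=B\partial_jU$, the remaining terms are
\[
\frac12\frac d{dt}\big(\|w\|^2+\|\partial_jh_t\|^2+\|\partial_j\Delta h\|^2\big)+\|\nabla w\|^2+(w\cdot\nabla u,w).
\]
Here
\[
(w\cdot\nabla u,w)=\int_\Gamma h_t|\partial_jh_t|^2-(w\cdot\nabla w,u).
\]
The boundary integral equals $\int_QU\cdot\nabla|\partial_j\zeta_t|^2$, which is $O(\|\fg\|\|h_t\|_{H^{3/2}})$. By Appendix B, the Sobolev constant of $\Omega(t)$ does not depend on the slope. Hence
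\[
|(w\cdot\nabla w,u)|\le\tfrac12\|\nabla w\|^2+Cg\|w\|^2
\]
with $C$ independent of $\Lambda$. Gronwall's lemma and the trace theorem give
\begin{equation}\label{s2}
\|Z\|_{L^\infty H^1}^2+\|\nabla_xU\|_{L^2H^1}^2+\|h_t\|_{L^2H^{3/2}}^2\la\Lambda^{2-\theta}.
\end{equation}

\emph{Step 3: the plate.} Take $\Phi=R|\nabla|^3h$ in \eqref{flat} and integrate in time. Since $\|\Phi\|_{L^2L^2}\ls\|h\|_{L^2H^{5/2}}\ls\Lambda^{1/3}$, the first integral contributes $\la\Lambda^{4/3}$. The viscous term and $\F$ contribute $\la\Lambda$, by the energy bound. Integrating $h_{tt}$ by parts in time, we find
\begin{equation}\label{s3}
\|h\|_{L^2H^{7/2}}^2\la\|h_t\|_{L^2H^{3/2}}^2+\Lambda^{4/3}\la\Lambda^{2-\theta}.
\end{equation}

\emph{Step 4: the time derivative.} Take $\Phi=U_t+R\Delta^2h$ in \eqref{flat}. The plate terms are at least $-\|\F(h)\|^2$, and $\|\F(h)\|_{L^2L^2}^2\ls\Lambda^{4/3}$. An integration by parts in $\Omega(t)$ gives
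\[
|\fa_\zeta(U,R\Delta^2h)|\la\big(\|U\|_{H^2}+\|\fg\|\big)\|h\|_{H^{7/2}} .
\]
So by \eqref{s3}, the fluid terms containing $R\Delta^2h$ contribute $\la\Lambda^{2-\theta/2}$. Further,
\[
|\fa_\zeta(U,U_t)-\tfrac12d'|\la\int_Q\big(\fg^2+|\nabla^2\zeta_t||U||\nabla v|\big),
\]
whose time integral has the same bound, by \eqref{conv} and \eqref{s2}. With \eqref{ut} we obtain, for $t'\le t$,
\[
d(t')+\int_0^{t'}(MU_t,U_t)\le2\int_0^{t'}\|u\cdot\nabla u\|^2+C(\log\Lambda)^C\Lambda^{2-\theta/2}.
\]
H\"older's and Young's inequalities give $\|u\cdot\nabla u\|^2\le gd+\|\nabla u\|_{L^6}^2$. We apply the anisotropic Sobolev inequality
\[
\|f\|_{L^6(Q)}\ls(\|f\|+\|\nabla_xf\|)^{2/3}\|f\|_{H^1}^{1/3}
\]
to $f=(\nabla u)\circ\psi$. By \eqref{g} and \eqref{s2} it gives $\|\nabla u\|_{L^2L^6}^2\la\Lambda^{2-2\theta/3}$. Gronwall's lemma, with the coefficient $2g$, now yields
\begin{equation}\label{s4}
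\|U\|_{L^\infty H^1}+\|U_t\|_{L^2L^2}+\|u\cdot\nabla u\|_{L^2L^2}\la\Lambda^{1-\theta/4}.
\end{equation}

\emph{Step 5: vertical derivatives.} Multiply \eqref{ns} by $(\nabla\psi)^T$. By \eqref{g}, \eqref{s2} and \eqref{s4}, the function $P=p\circ\psi$ satisfies
\begin{equation}\label{P}
\nabla P=\partial_y(A\,\partial_yU)+f,\qquad A=J^{-1}(1+|\nabla_x\zeta|^2)B^TB,\qquad\|f\|_{L^2L^2}\la\Lambda^{1-\theta/4}.
\end{equation}
For $j=1,2$, the function $\partial_jP$ has mean zero, so Ne\v cas' inequality on $Q$ gives
\[
\|\partial_jP\|\ls\|\nabla\partial_jP\|_{H^{-1}}\ls\|\partial_j(A\,\partial_yU)\|+\|f\| .
\]
Thus $\|\nabla_xP\|_{L^2L^2}\la\Lambda^{1-\theta/4}$. Incompressibility and \eqref{s2} give the same bound for $\partial_y^2U_3$. Since $A$ is positive definite and $|A^{-1}|\la1$, the first two rows of \eqref{P} give it for $\partial_y^2U_1$ and $\partial_y^2U_2$.

Altogether $\Lambda\la\Lambda^{1-\theta/4}$. So $\Lambda$, and with it $d$, stays bounded as $t\uparrow t_*$. Theorem \ref{main} is proved.\qed

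\subsection*{Appendix A: The plate models}

Besides $\F=0$, the periodic versions of the following models from \cite{TW}, without external load, satisfy (A) for every $\alpha\in(0,1/2)$. They have the usual potentials and commute with translations, so only boundedness has to be checked. We use that $L^q(\Gamma)\subset H^{-\alpha}$ for $q<2$ close to $2$.

\medskip\noindent\textbf{The Kirchhoff model.} Here $\F(h)=-\dv(P(|\nabla h|^2)\nabla h)+f(h)$, and we require $P$ and $f$ to be polynomials. Products of $H^1(\Gamma)$ functions lie in $W^{1,q}$ for all $q<2$, which gives the bound.

\medskip\noindent\textbf{The von K\'arm\'an model.} Here $\F(h)=-[h,\varphi]$, where $\Delta^2\varphi=-[h,h]$ and $[f,g]=f_{11}g_{22}+f_{22}g_{11}-2f_{12}g_{12}$. The bracket of two $H^2$ functions is integrable and has mean zero. So $\nabla^2\varphi\in L^p$ for all $p<\infty$, and $[h,\varphi]\in L^q$ for all $q<2$.

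\medskip\noindent\textbf{The Berger model.} Here $\F(h)=-(\nu\|\nabla h\|^2-G)\Delta h$ with constants $\nu$ and $G$. It takes values in $L^2$.

\subsection*{Appendix B: A Sobolev inequality independent of the slope}

The following lemma reflects the fact that graphs in the Zygmund class bound non-tangentially accessible domains \cite{JK}. We give a direct proof.

\medskip\noindent\textbf{Lemma B.1.} \emph{Let $h>0$, $\|h\|_{H^2}\le K$ and $\Omega=\{0<z<h\}$. If $w\in H^1(\Omega)$ vanishes on the bottom, then $\|w\|_{L^6}\le C(K)\|\nabla w\|$.}

\begin{proof}
Extend $w$ periodically in $x$, and by zero to $z<0$. For $X=(x,z)\in\Omega$ and $0<\ell\le1$ put
\[
p_\ell=\nabla\chi_\ell h(x),\qquad X_\ell=X+\ell\big(p_\ell(1+|p_\ell|^2)^{-1/2},\,-C_1\big).
\]
A point of the ball $B(X_\ell,\ell/2)$ has horizontal coordinate $x+\xi$ with $|\xi|\le2\ell$ and $p_\ell\cdot\xi\ge-\ell$. By \eqref{zyg}, $h(x+\xi)\ge h(x)-C\ell$. So for large $C_1=C_1(K)$ all these balls lie below the plate, and the one with $\ell=1$ lies in $\{z<0\}$. Again by \eqref{zyg}, $|\partial_\ell X_\ell|\le C$. Differentiating the mean of $w$ over the ball with respect to $\ell$, we get for almost every $X$
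\[
|w(X)|\ls\int_0^1\ell^{-3}\int_{B(X_\ell,\ell/2)}|\nabla w|\,dX'\,d\ell\ls\int_{\Omega\cap B(X,C)}\frac{|\nabla w(X')|}{|X-X'|^2}\,dX' .
\]
The Hardy-Littlewood-Sobolev inequality finishes the proof.
\end{proof}

\end{document}
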